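\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\tavg}{\tau_{\mathrm{avg}}}
\newcommand{\topt}{\tau_{\mathrm{opt}}}

\begin{document}

\title{The savings of self-triggered implementations\\ of linear controllers are not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-triggered and event-triggered implementations are meant to execute a controller less often than periodic ones. We show that the size of this saving cannot be computed, even for linear plants. There is a loop with rational data, made of double integrators, a static gain and the self-triggered rule of Mazo, Anta and Tabuada, whose smallest average inter-execution time is a non-computable real number. The best average attainable under the same performance requirement cannot be approximated within any constant factor, already for plants of order $30$. Finally, exponential stability of periodic event-triggered control with the usual relative threshold is undecidable in a fixed dimension, for every rational threshold between $0$ and $1$.
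\end{abstract}

\section{Introduction}

A feedback loop that shares a processor or a network should use it sparingly. Event-triggered~\cite{tabuada,hdt} and self-triggered~\cite{velasco,mat} implementations pursue this aim by letting the state decide when the controller is executed. For linear systems, Mazo, Anta and Tabuada~\cite{mat} postpone each execution for as long as a Lyapunov function is predicted to stay below a decaying exponential. They prove exponential input-to-state stability, and show that more computation brings each single interval closer to the longest one allowed. The load on a shared resource, however, depends on the long-run average of the intervals. A designer therefore needs to know how large this average is, how large it could be made, and, when stability is not built into the rule, whether the loop is stable.

This paper shows that none of these three questions has an algorithmic answer. We construct a single loop with rational data, satisfying all the design conditions of~\cite{mat}, whose smallest average inter-execution time is not a computable number. The same number is the limit of the averages along all trajectories from an open set, so simulation does not give it with error bounds either. We then show that the best achievable average cannot be approximated within any factor, and that stability of the standard periodic event-triggered loop is undecidable. The plants are chains of two or three integrators, and the dimension is fixed in each result.

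The closest earlier work is that of Gleizer and Mazo~\cite{gm}, who pose the problem of computing the smallest average inter-sample time. They give a semi-algorithm based on finite abstractions, with error bounds and sufficient conditions for termination. Gleizer, Madnani and Mazo~\cite{gmm} bound the optimal average from both sides by means of mean-payoff games. Our results show that no refinement of these methods, and no other method, can close the gap between the bounds for all linear loops. The qualitative behavior of inter-event times is studied in~\cite{psh} for planar systems and in~\cite{chaos}, where it is found to be sometimes chaotic. Sufficient conditions for stability of periodic event-triggered control are given in~\cite{hdt}.

Stability is known to be undecidable for piecewise affine systems~\cite{bbkpt}, saturated linear systems~\cite{bbkt} and linear model predictive control~\cite{lofberg}, and the entropy of piecewise affine maps is uncomputable~\cite{koiran}. These results do not transfer directly. In a triggered loop one plant and one gain generate both the transition matrices and the regions in which they apply, and they must also satisfy the design conditions. Our main work is to embed a computation under these constraints. Several ingredients are borrowed. Storing stacks in real numbers goes back to~\cite{moore,ss}, and the non-computable number is of Specker's type~\cite{specker}. Assigning frequency $2^{-i-1}$ to the $i$-th stage of a computation is in the spirit of Hochman and Meyerovitch~\cite{hm}. Matrix mortality was used by Jungers and Mason~\cite{jm} to prove undecidability for controlled switching.

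\section{Notation}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $I$ for the identity matrix. A word $1^j$ or $0^j$ consists of $j$ equal bits. A loop is \emph{globally exponentially stable} (GES) if there are $C,\mu>0$ such that all its trajectories satisfy $|\xi(t)|\le Ce^{-\mu t}|\xi(0)|$. A real number is \emph{computable} if some algorithm, given $j$, returns a rational number within $2^{-j}$ of it.

A pair of square matrices is \emph{mortal} if some finite product of them, with repetitions allowed, is zero. Besides standard facts on universal machines and the halting problem, we use one external result.

\begin{theorem}[\cite{chhn}]\label{thm:mort}
No algorithm decides whether a given pair of $15\times15$ integer matrices is mortal.
\end{theorem}

\section{Triggered implementations of stabilizing linear controllers}

We study the sampled-data loop
\begin{equation}\label{eq:loop}
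\dot\xi(t)=A\xi(t)+BK\xi(t_k),\qquad t\in[t_k,t_{k+1}[,\qquad t_0=0,
\end{equation}
where $\xi(t)\in\R^n$ and $F:=A+BK$ is Hurwitz. Between executions, $\xi(t_k+t)=M(t)\xi(t_k)$ with
\[
M(t):=I+\Phi(t)F,\qquad \Phi(t):=\int_0^te^{Ar}\,dr .
\]
A self-triggered implementation is a map $\Gamma$ that sets $t_{k+1}=t_k+\Gamma(\xi(t_k))$. Fix $V(x)=(x^TPx)^{1/2}$ with $P>0$, a rate $\lambda>0$, a step $\Delta>0$, a time $\tau_{\min}>0$ and an integer $N$.

\begin{definition}[\cite{mat}]\label{def:st}
Let $j(x)$ be the largest integer $j\le N$ such that
\begin{equation}\label{eq:perf}
V(M(s\Delta)x)\le e^{-\lambda s\Delta}V(x),\qquad s=0,1,\dots,j .
\end{equation}
The self-triggered rule is $\Gamma_d(x):=\max\{\tau_{\min},j(x)\Delta\}$. Its \emph{design conditions} are that $V$ decays along $\dot\xi=F\xi$ at some rate $\lambda_o>\lambda$, and that $V(M(t)x)\le e^{-\lambda t}V(x)$ for all $x$ and all $t\in[0,\tau_{\min}]$.
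\end{definition}

Under the design conditions, the loop is exponentially input-to-state stable with respect to additive disturbances~\cite{mat}. The second rule we consider is the relative threshold of~\cite{tabuada}, checked periodically as in~\cite{hdt}.

\begin{definition}\label{def:et}
The periodic event-triggered implementation with threshold $\sigma$ sets $t_{k+1}=t_k+j\Delta$, where $j\ge1$ is the least integer such that
\[
|\xi(t_k+j\Delta)-\xi(t_k)|>\sigma\,|\xi(t_k+j\Delta)| .
\]
If there is no such integer, the input is held forever.
\end{definition}

Following~\cite{gm,gmm}, we measure an implementation $\Gamma$ by its \emph{smallest average inter-execution time}
\[
\tavg(\Gamma):=\inf_{\xi(0)\in\R^n}\ \liminf_{k\to\infty}\ \frac{t_k}{k}.
\]
The rule $\Gamma_d$ is greedy, and executing earlier can pay off later. We let $\topt$ be the supremum of $\tavg(\Gamma)$ over all maps $\Gamma$ whose values are multiples of $\Delta$ and satisfy $\tau_{\min}\le\Gamma\le\Gamma_d$. These maps respect the same requirement~(\ref{eq:perf}) as $\Gamma_d$.

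\begin{problem}\label{prob}
Given a loop with rational data, compute $\tavg(\Gamma_d)$ and $\topt$ to a prescribed accuracy, and decide whether the implementation in Definition~\ref{def:et} is GES.
\end{problem}

\section{Main results}

All proofs are collected in the Appendix. For the self-triggered rule we need only one family of plants and one choice of parameters. With blocks of size $d\times d$, so that $n=2d$, they are
\begin{equation}\label{eq:plant}
A=\frac32\begin{bmatrix}0&I\\0&0\end{bmatrix},\quad B=P=I,\quad \lambda=\frac13,\quad \Delta=\tau_{\min}=1,\quad N\ge2 .
\end{equation}
The plant consists of $d$ fully actuated double integrators, and only the gain $K$ remains free. Our first result says that the gain can make the loop execute any program of the following kind.

\begin{definition}\label{def:prog}
A \emph{program} is a triple $(L_0,L_1,D)$ of rational $d\times d$ matrices, where $D$ is diagonal with positive diagonal entries. A \emph{run} is a finite or infinite sequence of nonzero vectors with $z_{j+1}=L_{b_j}z_j$, where the bits $b_j$ satisfy
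\[
b_j=0\ \Rightarrow\ |Dz_j|\le2|z_j|,\qquad b_j=1\ \Rightarrow\ |Dz_j|\ge\tfrac12|z_j| .
\]
The run is \emph{clean} if $|Dz_j|<\frac12|z_j|$ whenever $b_j=0$, and $|Dz_j|>2|z_j|$ whenever $b_j=1$.
\end{definition}

\begin{lemma}\label{lem:real}
From any program one can compute a rational gain $K$, an injective $2d\times d$ matrix $R$ and a number $\varepsilon>0$ such that the loop with data~(\ref{eq:plant}) satisfies the design conditions and has the following properties.
\begin{enumerate}
\item[(a)] $\Gamma_d(0)=N$, and $\Gamma_d(x)\in\{1,2\}$ for $x\neq0$. If $x\neq0$ and $\Gamma_d(x)=2$, then $M(2)x\ne0$ and $\Gamma_d(M(2)x)=1$.
\item[(b)] The image of $M(1)$ lies in that of $R$, and
\[
M(1)R=\varepsilon RL_1,\qquad M(1)M(2)R=\varepsilon RL_0 .
\]
\item[(c)] Let $z\ne0$. On a neighborhood of $Rz$, the map $\Gamma_d$ equals $2$ if $|Dz|\le\frac12|z|$, and equals $1$ if $|Dz|\ge2|z|$.
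\end{enumerate}
\end{lemma}

Thus every trajectory enters the image of $R$ within two executions. From then on it follows a run, up to scaling, for as long as it is nonzero. A bit $1$ appears as one interval of length $1$, and a bit $0$ as an interval of length $2$ followed by one of length $1$. Conversely, every clean run is followed by the trajectory that starts at $Rz_0$.

The second result is the main one.

\begin{theorem}\label{thm:avg}
Consider the data~(\ref{eq:plant}) and rational gains $K$ that satisfy the design conditions.
\begin{enumerate}
\item[(a)] There are $d$ and $K$ for which $\tavg(\Gamma_d)$ is not a computable number. Moreover, $t_k/k$ converges to this number for all initial states in a nonempty open set.
\item[(b)] For every $\eta\in\,]0,\frac14[$ there is $d$ such that no algorithm distinguishes the gains with $\tavg(\Gamma_d)\le1+\eta$ from those with $\tavg(\Gamma_d)\ge\frac32-\eta$.
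\end{enumerate}
\end{theorem}

Part (a) rules out even an algorithm written for that one loop: the digits of its average would solve the halting problem. Part (b) shows that the obstruction is not confined to high accuracy. Compared with periodic execution at period $\tau_{\min}$, one cannot tell a guaranteed saving of almost a third of the executions from almost none.

\begin{remark}
For $N=2$, the rule selects the short interval exactly when $x^T(M(2)^TM(2)-c^2I)x>0$, with $c=e^{-2/3}$. This is a quadratic triggering condition of the form considered in~\cite{gm}. The proofs are unchanged for $c=0.52$, so Theorem~\ref{thm:avg} also applies to the problem posed there, with entirely rational data.
\end{remark}

We turn from analysis to design.

\begin{theorem}\label{thm:opt}
Consider the data~(\ref{eq:plant}) with $n=30$ and any fixed $N\ge2$. Among the rational gains that satisfy the design conditions, no algorithm distinguishes those with $\topt=\frac32$ from those with $\topt=N$. Consequently, no algorithm approximates $\topt$ within any constant factor.
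\end{theorem}

The same holds if implementations with memory are allowed in the definition of $\topt$. The last result concerns a rule that does not enforce stability by construction.

\begin{theorem}\label{thm:et}
There is an integer $n$ with the following property. For every rational $\sigma\in\,]0,1[$, no algorithm decides, given rational $n\times n$ matrices $A$ and $K$, whether the implementation in Definition~\ref{def:et} with $B=I$ and $\Delta=1$ is GES. This remains true for loops known to satisfy all of the following:
\begin{itemize}
\item $A^3=0$ and $A+K$ is Hurwitz;
\item from every nonzero state, the next execution comes after $1$ or $2$ time units;
\item the periodic implementations with periods $1$ and $2$ are both GES;
\item the event-triggered loop is either GES or has an unbounded trajectory.
\end{itemize}
\end{theorem}

In particular, no finite system of linear matrix inequalities that is computable from the data, with rational or algebraic coefficients, can be necessary and sufficient for stability of these loops.

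\begin{remark}
The theorems concern the exact, disturbance-free model. They do not say that a typical gain is hard to analyze, and they leave intact the sufficient conditions and the bounds in~\cite{hdt,gm,gmm}. The value $N$ in Theorem~\ref{thm:opt} is reached by steering the state exactly to the origin. In contrast, the number in Theorem~\ref{thm:avg}(a) is attained by trajectories that never reach the origin.
\end{remark}

\section{Conclusions}

A static linear gain and a digital triggering rule are enough to carry out arbitrary computations. As a result, there is no general procedure for finding the savings of a self-triggered implementation, the best possible savings, or the stability of a periodic event-triggered loop. Complete methods will need further hypotheses, such as low dimension or robustness of the answer to perturbations. We have not tried to minimize the dimensions, and we do not settle the corresponding questions for single-input plants or for triggering conditions that are monitored continuously.

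\section{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
We have $A^2=0$, $|A|=\frac32$ and $x^TAx\le\frac34|x|^2$. Put $E:=e^A=I+A$. Every nonzero $x\in\R^{2d}$ can be written as $x=(2p+q,\,-p+2q)$ with $p,q\in\R^d$, and then
\begin{equation}\label{eq:svd}
\frac{|Ex|^2}{|x|^2}=\frac{\frac14|p|^2+4|q|^2}{|p|^2+|q|^2}.
\end{equation}
In particular $|E|=2$.

Let $G$ be any matrix with $|G|\le10^{-3}$. Set $F:=-(I-A/2)(I-G)$ and $K:=F-A$. Since $\Phi(t)=tI+t^2A/2$,
\[
M(t)=(1-t)e^{tA/2}+t\big(I+\tfrac{t-1}{2}A\big)G .
\]
Hence
\[
M(1)=G,\qquad M(2)=-E+(I+E)G,\qquad M(3)=-2e^{3A/2}+3EG .
\]

\emph{Design conditions.} First, $x^TFx\le(-1+\frac38+0.002)|x|^2\le-0.6|x|^2$, so we may take $\lambda_o=0.6$. Second, for $t\in[0,1]$,
\[
|M(t)|\le(1-t)e^{3t/8}+0.002\,t\le e^{-5t/8}+0.002\,t\le e^{-t/3},
\]
because $e^{-t/3}-e^{-5t/8}\ge\frac7{24}e^{-5/8}t\ge0.15\,t$.

\emph{Property (a).} The test~(\ref{eq:perf}) always holds at $s=1$. It fails at $s=3$ for every $x\ne0$, since $|e^{-3A/2}|\le\frac{13}4$ gives $|M(3)x|\ge(\frac8{13}-0.006)|x|>e^{-1}|x|$. So, for $x\ne0$, we have $\Gamma_d(x)=2$ if $|M(2)x|\le e^{-2/3}|x|$, and $\Gamma_d(x)=1$ otherwise. Note that $e^{-2/3}=0.513\ldots$

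The least singular value of $E^2=I+2A$ is $2/(3+\sqrt{13})>0.3$. As $|M(2)+E|\le0.003$, we get $|M(2)^2x|\ge0.287|x|>e^{-4/3}|x|$ for $x\neq0$. Thus $M(2)$ is invertible, and $\Gamma_d$ cannot equal $2$ at both $x$ and $M(2)x$.

\emph{Property (c).} Define
\[
Rz:=\big(2z-\tfrac1{16}Dz,\ -z-\tfrac18Dz\big),
\]
which corresponds to $p=z$ and $q=-Dz/16$ in~(\ref{eq:svd}). If $|Dz|\le\frac12|z|$, then $|ERz|\le0.504|Rz|$, so $|M(2)Rz|\le0.507|Rz|$. If $|Dz|\ge2|z|$, then $|ERz|\ge0.554|Rz|$, so $|M(2)Rz|\ge0.551|Rz|$. Both comparisons with the threshold are strict, and therefore persist near $Rz$.

\emph{Property (b).} It remains to choose $G$. Since $ARz=\frac32(-z-\frac18Dz,\,0)$ and $I+D/8$ is invertible, the square matrix $[R\ \ ER]$ is invertible. For small rational $\varepsilon>0$ we can therefore define a $d\times2d$ matrix $S$ by
\[
SR=\varepsilon L_1,\qquad SER=H:=(\varepsilon^2L_1^2-\varepsilon L_0)(I-\varepsilon L_1)^{-1}.
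\]
Put $G:=RS$. Then $M(1)R=\varepsilon RL_1$ and
\[
SM(2)R=-H+(\varepsilon L_1+H)\,\varepsilon L_1=\varepsilon L_0 ,
\]
which gives (b). Finally $G\to0$ as $\varepsilon\to0$, so a search finds $\varepsilon$ for which the Frobenius norm of $G$ is below $10^{-3}$.
\end{proof}

Two more lemmas are needed for Theorems~\ref{thm:avg} and~\ref{thm:et}. The first turns a machine into a program. It must account for all runs, including those that do not start at the encoding of a configuration.

A \emph{machine} has five stacks, each holding an infinite sequence of bits, and finitely many instructions of four kinds:
\begin{itemize}
\item \emph{push} a fixed bit on a fixed stack and go to a fixed successor;
\item \emph{pop} a fixed stack and go to one of two successors, according to the bit removed;
\item \emph{load} some of the stacks with fixed finite words followed by zeros, erasing their contents, and go to a fixed successor;
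\item \emph{halt}.
\end{itemize}
One load instruction is designated as the \emph{tick}. A \emph{computation} is the sequence of instructions performed from some instruction and some contents of the stacks. Both may be arbitrary.

\medskip\noindent\textbf{The graph of a machine.}
Number the non-halting instructions $1,\dots,Q$, and fix integers $Z>Q$ and $\kappa\ge4$. We build a directed graph whose edges are labeled $0$ or $1$. Instruction $q$ has an \emph{entry} vertex, from which the following pieces are laid in order.
\begin{enumerate}
\item A chain spelling the \emph{header} $0\,1^4\,0^q\,1\,0^{Z-q}$.
\item For the tick only, a chain spelling $1^\kappa$. Let $v'$ and $v$ be its first two vertices. We call the edge leaving $v$ the \emph{amplifier}.
\item The vertex now reached is the \emph{guard}. From it, two parallel chains spelling $110$ and $101$ lead to a common vertex. One more edge labeled $1$ leads to the \emph{action} vertex.
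\item For a push or a load, a chain spelling $10$ leads to the entry of the successor. For a pop, chains spelling $01$ and $10$ lead to the entries of the successors for the bits $0$ and $1$, respectively. The last edge is omitted if the successor is a halt.
\end{enumerate}
Every path through an instruction carries $9$ ones and $Z+3$ zeros, with $\kappa$ additional ones for the tick.

\medskip\noindent\textbf{The program of a machine.}
Give each vertex a copy of $\R^6$, with coordinates $(o,s_1,\dots,s_5)$, and let $\R^d$ be their direct sum. A stack with contents $c_0c_1\dots$, top first, has \emph{value} $\sum_jc_j100^{-j}\in[0,\frac{100}{99}]$. Contents of the five stacks are \emph{encoded} by the vectors in which $o\neq0$ and each $s_r/o$ is the value of stack $r$.

Each edge carries the identity matrix, with two exceptions. The last edge of each parallel chain $101$ carries $-I$. An edge leaving an action vertex changes the coordinates of the stacks concerned, as follows:
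\[
\begin{array}{ll}
\text{push of the bit } b: & s_r\mapsto b\,o+s_r/100,\\
\text{pop, on the edge labeled } b: & s_r\mapsto100\,(s_r-b\,o),\\
\text{load}: & s_r\mapsto(\text{value of the loaded contents})\cdot o .
\end{array}
\]
Fix rational parameters $\epsilon,\gamma>0$ and $g\ge7$. Multiply the matrix of the amplifier by $\gamma$, and those of all other edges by $\epsilon$. Let $L_b$ be the block matrix formed by the edges labeled $b$. The diagonal blocks of $D$ are:
\begin{itemize}
\item at a guard, $7$ for $o$ and $\frac14$ for the other coordinates;
\item at the action vertex of a pop of stack $r$, $7$ for $s_r$ and $\frac14$ for the other coordinates;
\item $gI$ at $v'$ and $v$;
\item at any other vertex, $7I$ if an edge labeled $1$ leaves it, and $\frac14I$ otherwise.
\end{itemize}
The dimension $d$ does not depend on the loaded words or on $\epsilon,\gamma,g$.

\begin{lemma}\label{lem:sim}
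The program of a machine has the following properties.
\begin{enumerate}
\item[(i)] An infinite computation gives an infinite clean run along the paths of its instructions, starting from an encoding of the initial stacks at the first entry vertex.
\item[(ii)] There is a constant $c$ such that every run, without its first $c$ steps and, if finite, without its last $c$ steps, travels along the paths of consecutive instructions of a computation. Its vectors are supported on the current vertex, or on two corresponding vertices of the parallel chains.
\item[(iii)] For all complex $c_1,c_2,c_3$, the matrix $W=c_1L_0+c_2L_1+c_3L_0^2$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The edge matrices map encodings to encodings, so we only need to check the inequalities in Definition~\ref{def:prog}. An encoding $z$ satisfies $|o|\le|z|<3|o|$. At a guard, $|Dz|\ge7|o|>2|z|$. Just after a guard, $z$ has two equal components, one of them at a vertex with block $7I$. Hence $|Dz|\ge7|z|/\sqrt2>2|z|$, and the run continues on the chain $110$ alone. At a pop with top bit $1$, we have $|Dz|\ge7|s_r|\ge7|o|>2|z|$. With top bit $0$, we have $|Dz|\le\frac14|z|+\frac7{99}|o|<\frac12|z|$. At all other vertices the block of $D$ is scalar and the claim is immediate.

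(ii) The vectors of a run are nonzero, so its bits label at least one path of the graph. Every sufficiently long path contains the initial part $0\,1^4\,0^q\,1$ of a header. This word labels only one path. Indeed, the maximal blocks of ones other than the $1^4$ of a header have length at most $3$ or at least $5$, and the number of zeros then identifies $q$. After this word, the vector is supported on a single vertex. It remains so, except between a guard and the end of its parallel chains. There the bits select exactly one chain, and the vector is reproduced up to a nonzero factor.

It remains to show that the branches taken at the pops agree with some initial contents of the stacks. Only the bit $1$ can follow a guard. Writing $s=(s_1,\dots,s_5)$, passing a guard thus requires
\[
49\,o^2+\tfrac1{16}|s|^2\ge\tfrac14\big(o^2+|s|^2\big).
\]
Hence $o\ne0$ and $|s_r/o|\le17$ for all $r$.

Start at the first guard after the header found above. Call a bit of a stack \emph{known} if it has been pushed or loaded since then and is still on the stack. We claim that, at every guard that is passed,
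\begin{equation}\label{eq:inv}
\frac{s_r}{o}=\sum_{j<h}c_j100^{-j}+100^{-h}\rho,\qquad|\rho|\le17,
\end{equation}
where $c_0,\dots,c_{h-1}$ are the known bits of stack $r$. After a load, $h=\infty$ and the last term is absent.

The claim holds initially with $h=0$, and it is preserved by pushes and loads. Consider a pop along the edge labeled $b$. If $h=0$, we declare $b$ to be the next bit of the initial contents of this stack, and the next guard restores~(\ref{eq:inv}). If $h\ge1$, the new value of $s_r/o$ is $100(c_0-b)+s'$. Here $s'$ is the expression~(\ref{eq:inv}) for the remaining known bits, so $|s'|\le17$. If $b\ne c_0$, the new value has modulus at least $83$, and the next guard cannot be passed. So every pop that is followed by a passed guard reads the correct bit and preserves~(\ref{eq:inv}). This proves (ii).

(iii) The terms of $L_0^2$ come from two consecutive edges labeled $0$. No such pair contains an edge between a guard and its action vertex, and none passes through a guard. Let $\Pi$ be the projection onto the block of a guard. The two parallel chains give
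\[
W^3\Pi=\epsilon^3(c_2c_2c_1-c_2c_1c_2)\,\iota\,\Pi=0,
\]
where $\iota$ copies the block of the guard to the common end of the chains. Every path reaches a guard within a bounded number of edges. Expand $W^m$ as a sum over paths, and group the terms by their first visit to a guard. For large $m$, each group contains a factor $W^3\Pi$. Hence $W^m=0$.
\end{proof}

\noindent\textbf{Clocked machines.}
We use machines of a special form. Their \emph{main computation} starts with one push, followed by a load that fills all stacks with zeros. These two instructions are never revisited. The machine then repeats the following \emph{round}.
\begin{enumerate}
\item The tick loads a fixed word $w$ on stack $4$, and zeros on stacks $2$, $3$ and $5$.
\item Stack $1$, read as a binary counter with its least significant bit on top, is incremented. That is, its top $1^i0$ is replaced by $0^i1$, using stack $2$ to count. The word $1^i$ is also pushed on stack $3$. We call $i$ the \emph{level} of the round. If stack $1$ contains only ones, this step never ends.
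\item A \emph{job} with input $i$ is performed on stacks $2$ to $5$. It either halts the machine or returns to the tick.
\end{enumerate}
The number $\ell(i)$ of instructions in a round depends only on its level. Put
\[
\theta:=\sum_{i\ge0}2^{-i-1}\ell(i).
\]

\begin{lemma}\label{lem:clock}
Suppose that the job always returns and that $\theta<\infty$. Let $m(u)$ be the number of ticks among the first $u$ instructions of an infinite computation. Then $\liminf_{u\to\infty} u/m(u)\ge\theta$, with the convention $u/0=\infty$. For the main computation, $u/m(u)\to\theta$.
\end{lemma}

\begin{proof}
If there are finitely many ticks, the ratio tends to infinity. Otherwise, exactly one of any $2^{i+1}$ consecutive rounds has level $i$, whatever the initial contents of the counter. The lower limit is therefore at least every partial sum of the series for $\theta$.

In the main computation, the first $m$ rounds have levels $i\le\log_2m$, and at most $m2^{-i-1}+1$ of them have level $i$. They contain at most $m\theta+\sum_{i\le\log_2m}\ell(i)$ instructions. Since $2^{-i}\ell(i)\to0$, the last sum is $o(m)$.
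\end{proof}

We need two jobs. Both use the standard fact that two stacks simulate a Turing tape.

\emph{Job A.} Take a standard enumeration of Turing machines and let $w$ be empty. If the $j$-th Turing machine halts on the blank tape, let $i_j$ be the maximum of $j$ and its halting time. On input $i$, the job looks for the least $j\le i$ with $i_j=i$, which takes time polynomial in $i$. If there is one, the job doubles a block of ones $i-j$ times, which takes between $2^{i-j}$ and $C2^{i-j}$ instructions for a constant $C$. It then returns. Each $j$ is selected at most once, so $\theta<\infty$. Also,
\begin{equation}\label{eq:spike}
2^{-i_j-1}\ell(i_j)\ge2^{-j-1}\qquad\text{whenever the $j$-th Turing machine halts.}
\end{equation}

\emph{Job B.} Fix a universal machine $U$ that uses only pushes and pops on stacks $4$ and $5$, and for which it is undecidable whether $U$ halts when started with the word $w$. The job performs one instruction of $U$ for each $1$ on stack $3$. It halts if $U$ halts, and returns otherwise. There are two cases.
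\begin{itemize}
\item If $U$ does not halt on $w$, then $\ell(i)\le C(i+1)$ with $C$ independent of $w$. Hence $\theta\le2C$.
\item If $U$ halts on $w$, there is $i_0$ such that no round of level at least $i_0$ returns. Any $2^{i_0}$ consecutive rounds include such a round, or one whose increment never ends. Hence every computation has at most $2^{i_0}$ ticks.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Take a clocked machine, form its program with $\epsilon=\gamma=1$ and $g=7$, and apply Lemma~\ref{lem:real}. A bit $1$ takes one execution and one unit of time. A bit $0$ takes two executions and three units of time. An instruction therefore takes $\alpha:=2Z+15$ executions and $\beta:=3Z+18$ units of time, and a tick takes $\kappa$ more of each. Define
\[
\varphi(y):=\frac{\kappa+\beta y}{\kappa+\alpha y}.
\]
This function increases from $1$ to $\varphi(\infty)=\beta/\alpha<\frac32$.

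A trajectory that reaches the origin has $t_k/k\to N\ge2$. Any other trajectory follows an infinite run and hence, by Lemma~\ref{lem:sim}(ii), an infinite computation. When it has completed $u$ instructions,
\begin{equation}\label{eq:ratio}
\frac{t_k}{k}=\frac{\kappa\,m(u)+\beta u+O(1)}{\kappa\,m(u)+\alpha u+O(1)} .
\end{equation}
Suppose that the job always returns and that $\theta<\infty$. By Lemma~\ref{lem:clock}, every trajectory has $\liminf t_k/k\ge\varphi(\theta)$. By Lemma~\ref{lem:sim}(i), the main computation is followed by a trajectory with initial state $x_*=Rz_*$, along which $t_k/k\to\varphi(\theta)$. Therefore
\begin{equation}\label{eq:value}
\tavg(\Gamma_d)=\varphi(\theta).
\end{equation}

We claim that all $x$ near $x_*$ generate the same execution times as $x_*$. By Lemma~\ref{lem:real}(a),(c) and continuity, this holds throughout the first two instructions, and the state stays nonzero during them. The state enters the image of $R$ during the first instruction. The header of the second instruction leaves the corresponding vector supported on one vertex, as in the proof of Lemma~\ref{lem:sim}(ii). The load that follows erases all coordinates except $o$. From then on the state is a nonzero multiple of the state reached from $x_*$. Since $\Gamma_d$ is invariant under nonzero scaling, the claim follows.

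(a) Use Job A. If $\varphi(\theta)$ were computable, then $\theta$ would be too. The function $\ell$ is computable, so given $j$ we could find an integer $i^*$ with
\[
\theta-\sum_{i\le i^*}2^{-i-1}\ell(i)<2^{-j-1}.
\]
By~(\ref{eq:spike}), the $j$-th Turing machine then halts if and only if it halts within $i^*$ steps. This would decide the halting problem.

(b) Use Job B. Choose $Z$ so that $\beta/\alpha\ge\frac32-\eta$, and then $\kappa$ so that $\varphi(2C)\le1+\eta$. This fixes $d$, and the gain is computable from $w$. If $U$ does not halt on $w$, then~(\ref{eq:value}) gives $\tavg(\Gamma_d)\le1+\eta$. If it halts, $m(u)$ is bounded along every computation, and~(\ref{eq:ratio}) gives $\tavg(\Gamma_d)\ge\beta/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Given $15\times15$ integer matrices $L_0$ and $L_1$, apply Lemma~\ref{lem:real} with $D=\frac14I$. Then $\Gamma_d(Rz)=2$ for every $z\ne0$. At such a state an implementation has exactly two options. It may choose the interval $1$, which leads to $\varepsilon RL_1z$. It may instead choose the interval $2$, which must be followed by the interval $1$ and leads to $\varepsilon RL_0z$.

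Suppose that the pair is mortal. From any state, one interval of length $1$ leads into the image of $R$, and a finite admissible sequence of intervals then leads to the origin. For $x\neq0$, let $\Gamma(x)$ be the first interval of a shortest admissible sequence from $x$ to the origin, and let $\Gamma(0)=N$. Under $\Gamma$ every trajectory reaches the origin. Hence $\topt=N$.

Suppose that the pair is not mortal. The kernels of all products form a countable family of proper subspaces, so some $z$ lies in none of them. No admissible sequence leads from $Rz$ to the origin. By Lemma~\ref{lem:real}(a), all its intervals are then $1$ or $2$, and no two consecutive ones equal $2$. Hence $\topt\le\frac32$, with or without memory. Under $\Gamma_d$ itself, every trajectory either reaches the origin or eventually alternates between $2$ and $1$. Hence $\topt=\frac32$.

Theorem~\ref{thm:mort} now gives the first assertion. The second follows because $N$ is arbitrary.
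\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:et}]
Take the clocked machine with Job B and its program, with $Z=Q+1$ and $\kappa=4$. The parameters $\epsilon,\gamma,g$ will be chosen below. We first construct the dynamics, and then choose the coordinates in which the triggering condition is evaluated.

\emph{The dynamics.} By Lemma~\ref{lem:sim}(iii), $L_0$ is nilpotent. Put
\[
Y:=(L_1-L_0)(I-L_0)^{-1}.
\]
On $\R^n=(\R^d)^3$ define
\[
A(x_1,x_2,x_3):=(0,x_1,x_2),\qquad Rz:=(z,0,0),\qquad S:=[\,L_0\ \ \ 4Y+2L_0\ \ \ 0\,].
\]
Set $\Psi:=\Phi(2)^{-1}$, $F:=\Psi(RS-I)$ and $K:=F-A$. All these matrices are rational, because $A^3=0$. Let $J:=(I+e^A)^{-1}=\frac12I-\frac14A$. Since $\Phi(2)=(I+e^A)\Phi(1)$, we have
\begin{equation}\label{eq:M12}
M(2)=RS,\qquad M(1)=I-J+JRS .
\end{equation}
Direct computation gives
\[
SR=L_0,\qquad SJR=-Y,\qquad SJ^2R=-Y-\tfrac14L_0 .
\]

\emph{The spectra.} For every polynomial $f$ there are scalars $a_0,a_1$ with $Sf(A)R=a_0L_0+a_1Y$. Moreover,
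\[
(I-a_0L_0-a_1Y)(I-L_0)=I-\big[(1+a_0-a_1)L_0+a_1L_1-a_0L_0^2\big].
\]
The bracket is nilpotent by Lemma~\ref{lem:sim}(iii), and $\det(I-L_0)=1$. Hence $\det(I-Sf(A)R)=1$.

The matrix $\Psi$ is a polynomial in $A$ whose only eigenvalue is $\frac12$. For $s\neq-\frac12$, the matrix $(sI+\Psi)^{-1}\Psi$ is also a polynomial in $A$, so
\[
\det(sI-F)=\det(sI+\Psi)\,\det\big(I-S(sI+\Psi)^{-1}\Psi R\big)=(s+\tfrac12)^n .
\]
The same argument applied to~(\ref{eq:M12}) gives $\det(sI-M(1))=(s-\frac12)^n$. Finally, $M(2)$ is nilpotent because $SR$ is. Thus $F$ is Hurwitz and both periodic implementations are GES.

\emph{The coordinates.} Define
\begin{align*}
R_1&:=(M(1)-I)R=-JR(I-L_0),\\
R_2&:=(M(1)-I)M(1)R=R_1+J^2R(I-L_0)+JR(L_1-L_0).
\end{align*}
The matrix $[R\ \ JR\ \ J^2R]$ is block triangular and invertible, so $[R\ \ R_1\ \ R_2]$ is invertible too. We also have
\begin{equation}\label{eq:SR}
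SR_1=L_1-L_0,\qquad SR_2=-\tfrac14L_0(I-L_0)-Y(L_1-L_0).
\end{equation}
In particular, $SM(1)R=L_1$.

Let $\sigma':=\sigma/\sqrt{1-\sigma^2}$, and choose a rational $\nu$ with $\frac12<\sigma'/\nu<2$. Put
\[
T:=\big[\,R\quad R_1(\nu D)^{-1}\quad R_2(\sigma\nu D)^{-1}\,\big].
\]
The instance that we output is $(T^{-1}AT,\,T^{-1}KT)$. Equivalently, we keep $A$ and $K$ and evaluate the triggering condition in the norm $\|x\|:=|T^{-1}x|$, which satisfies
\begin{equation}\label{eq:norm}
\|Rz+R_1z'+R_2z''\|^2=|z|^2+\nu^2|Dz'|^2+\sigma^2\nu^2|Dz''|^2 .
\end{equation}

\emph{The parameters.} We want $|ST|<\frac12$. As $g\to\infty$, the matrix $D^{-1}$ converges to a matrix $D^\dagger$ that vanishes on the blocks of $v'$ and $v$. By~(\ref{eq:SR}), the blocks of the limit of $ST$ are linear combinations, with coefficients depending only on $\sigma$ and $\nu$, of
\[
L_0,\qquad (L_1-L_0)D^\dagger,\qquad L_0(I-L_0)D^\dagger,\qquad (L_1-L_0)(I-L_0)^{-1}(L_1-L_0)D^\dagger .
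\]
None of these involves the amplifier. For the first three this is clear. In the last one, the amplifier cannot occur in the right factor $L_1-L_0$, since $D^\dagger$ vanishes at $v$. To occur in the left factor, it must be preceded by the only edge entering $v$. That edge is labeled $1$, so it would have to come from the right factor. But it starts at $v'$, where $D^\dagger$ also vanishes.

The limit of $ST$ is therefore independent of $\gamma$, and it tends to zero with $\epsilon$. We make three choices, in this order.
\begin{enumerate}
\item Choose $\epsilon<1$ so small that this limit has Frobenius norm below $\frac12$, and that $L_0$ and $L_1$ without the amplifier have norm at most $\frac12$.
\item Set $\gamma:=\epsilon^{-m_0}$, where $m_0$ is an integer larger than $\kappa+2C(Z+12)$ and $C$ is the constant of Job B.
\item Choose $g$ so large that $ST$ has Frobenius norm below $\frac12$.
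\end{enumerate}
All three choices can be made by search, so the instance is computable from $w$. The dimension $n$ depends neither on $w$ nor on $\sigma$.

\emph{The triggering pattern.} For $x\ne0$ we have $\|M(2)x\|=|Sx|<\frac12\|x\|$, and hence $\|M(2)x-x\|>\sigma\|M(2)x\|$. So the controller is executed at the second check at the latest.

Now start at $Rz$ with $z\neq0$. At the first check the state is $Rz+R_1z$. By~(\ref{eq:norm}), an execution occurs there if and only if
\[
\nu^2|Dz|^2>\sigma^2\big(|z|^2+\nu^2|Dz|^2\big),\qquad\text{that is,}\qquad |Dz|>\frac{\sigma'}{\nu}|z| .
\]
If it does not occur, the next sampled state is $M(2)Rz=RL_0z$. If it does, the next sampled state is $x=Rz+R_1z\ne0$. At the first check after that, the error is $R_2z$ and the state is $Rz+R_1z+R_2z$. By~(\ref{eq:norm}),
\[
\|R_2z\|=\sigma\nu|Dz|\le\sigma\|Rz+R_1z+R_2z\|,
\]
so this check causes no execution. The following one does, at the state $M(2)x=RL_1z$.

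Thus a trajectory in the image of $R$ follows a run for as long as it is nonzero, taking at most three time units per step. Every clean run is followed by a trajectory.

\emph{The dichotomy.} Suppose that $U$ halts on $w$. Every computation then has at most $2^{i_0}$ ticks. By Lemma~\ref{lem:sim}(ii) and the choice of $\epsilon$, all but a bounded number of the steps of any run multiply the norm by at most $\frac12$. Hence there is $C_1$ such that $|z_j|\le C_12^{-j}|z_0|$ for all runs.

An arbitrary trajectory begins with a possibly empty or infinite sequence of intervals of length $1$, during which we can use $|M(1)^j|\le C_2(\frac34)^j$. Its first interval of length $2$ brings it into the image of $R$, where the bound on runs applies. Since $M(t)$ is bounded on $[0,2]$, the loop is GES.

Suppose that $U$ does not halt on $w$. Consider the clean run of the main computation. By Lemma~\ref{lem:clock}, its first $m$ rounds contain at most $(\kappa+2C(Z+12)+o(1))\,m$ edges, of which $m$ are amplifiers. Each amplifier multiplies $|o|$ by $\epsilon^{-m_0}$, and every other edge multiplies it by $\epsilon$. By the choice of $m_0$, the coordinate $o$ is unbounded, and so is the corresponding trajectory.

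The loop is therefore GES if and only if $U$ halts on $w$, which is undecidable.
\end{proof}

\end{document}
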